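\documentclass[reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Hy{\mathbb{H}}
\def\E{\mathbb{E}}
\def\bH{\mathbf{H}}
\def\Sch{\mathfrak{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Extremal orthonormal systems on hyperboloids]{Extremizers for adjoint Fourier restriction on hyperboloids: the case of orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carneiro, Oliveira e Silva, Sousa and Stovall showed that the non-endpoint $L^2\to L^p$ inequality for the extension operator $T$ of the hyperboloid $\Hy^d$ has extremizers. We extend this from one function to orthonormal systems with prescribed weights $\nu_1\geq\nu_2\geq\dots$. If $d\geq4$, the supremum of $\|\sum_j\nu_j|Tf_j|^2\|_{L^{p/2}}$ over orthonormal systems is attained whenever it is finite, which happens exactly when $\sum_jj^{1/d}\nu_j^{p/2}<\infty$, and extremizing sequences are precompact modulo symmetries. If $d=3$, the same holds with an arbitrarily small power of extra decay. The key step is a strict superadditivity inequality, proved by means of a large random Lorentz boost.
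\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Write $z=(x,t)$ and $\zeta=(\xi,\tau)$ for points of $\R^d\times\R$, and let $\jp{\xi}=(1+|\xi|^2)^{1/2}$. We give the hyperboloid $\Hy^d=\{\tau=\jp\xi\}$ its Lorentz-invariant measure $\mathrm d\sigma=\mathrm d\xi/\jp\xi$, and consider the extension operator
$$Tf(z)=\int_{\Hy^d}e^{iz\cdot\zeta}f(\zeta)\dd\sigma(\zeta).$$
For $d\geq2$, Strichartz \cite{St77} proved that
\begin{equation}\label{eq:Str}
\|Tf\|_{L^p(\R^{d+1})}\lesssim\|f\|_{L^2(\Hy^d)},\qquad \tfrac{2(d+2)}d\leq p\leq\tfrac{2(d+1)}{d-1}.
\end{equation}
The function $Tf$ is a positive-energy solution of the Klein--Gordon equation. Following work of Frank, Lewin, Lieb and Seiringer \cite{FLLS} on the Schr\"odinger equation, Frank and Sabin \cite{FS17} strengthened \eqref{eq:Str}, in the same range of $p$, to
\begin{equation}\label{eq:FS}
\Big\|\sum_j\nu_j|Tf_j|^2\Big\|_{L^{p/2}(\R^{d+1})}\leq C\|\nu\|_{\ell^\alpha},
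\end{equation}
where $(f_j)$ is any orthonormal system in $L^2(\Hy^d)$ and $\alpha=\frac{2p}{p+2}$.

We study the extremal problem for each fixed $\nu$. A \emph{weight sequence} is a nonempty, finite or infinite, nonincreasing sequence $\nu=(\nu_1,\nu_2,\dots)$ of positive numbers. It is padded with zeros when convenient. Set
\begin{equation}\label{eq:defH}
\bH(\nu):=\sup\Big\|\sum_j\nu_j|Tf_j|^2\Big\|_{L^{p/2}(\R^{d+1})},
\end{equation}
where the supremum runs over orthonormal systems $(f_j)$ in $L^2(\Hy^d)$ with one function for each positive weight. A system that attains the supremum is an \emph{extremizer}, and a sequence of systems that approaches it is an \emph{extremizing sequence}. For the one-term sequence $\nu=(1)$, this is the extremal problem for \eqref{eq:Str}.

\subsection{Main theorem}
Quilodr\'an \cite{Qu15} showed that \eqref{eq:Str} has no extremizers at the endpoints $(d,p)=(2,4),(2,6),(3,4)$. Away from the endpoints, extremizers exist and extremizing sequences are precompact modulo symmetries. This is due to Carneiro, Oliveira e Silva and Sousa \cite{COS} for $d\leq2$, and to Carneiro, Oliveira e Silva, Sousa and Stovall \cite[Theorem 1]{COSS} for $d\geq3$. Here and below, a \emph{symmetry} is the composition of a Lorentz transformation and a space-time modulation. The latter theorem is the case $\nu=(1)$ of our main result.

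\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\frac{2(d+2)}d<p<\frac{2(d+1)}{d-1}$, and let $\nu$ be a weight sequence.
\begin{enumerate}
\item[(i)] We have $\bH(\nu)^{p/2}\simeq\sum_jj^{1/d}\nu_j^{p/2}$, with constants depending only on $d$ and $p$.
\item[(ii)] Assume that $\bH(\nu)<\infty$. If $d=3$, assume also that $\sum_jj^{1/3+\varepsilon}\nu_j^{p/2}<\infty$ for some $\varepsilon>0$. Then extremizers for \eqref{eq:defH} exist. Moreover, for every extremizing sequence $\{(f_{j,n})_j\}_n$ there are symmetries $S_n$, independent of $j$, and an extremizer $(f_j)$, such that along a subsequence $S_nf_{j,n}\to f_j$ in $L^2(\Hy^d)$ for every $j$.
\end{enumerate}
\end{theorem}

For instance, for every $d\geq3$ and every $N$, some orthonormal $N$-tuple maximizes $\|\sum_{j\leq N}|Tf_j|^2\|_{L^{p/2}}$. One can also optimize over the weights.

\begin{corollary}\label{cor}
Let $d,p$ be as in Theorem \ref{thm:main}, and let $1\leq\alpha<\frac{dp}{2(d+1)}$. Then the best constant in \eqref{eq:FS} is finite, and is attained by some weight sequence and some orthonormal system.
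\end{corollary}

This range contains the Frank--Sabin exponent $\frac{2p}{p+2}$, and by part (i) inequality \eqref{eq:FS} fails for $\alpha>\frac{dp}{2(d+1)}$. Quilodr\'an's result for $(d,p)=(3,4)$ shows that the endpoints in $p$ cannot be admitted in general. We do not decide the remaining endpoint cases, even for one function. We also leave open whether the extra $\varepsilon$ is needed when $d=3$, and whether the constant in \eqref{eq:FS} is attained when $\alpha=\frac{dp}{2(d+1)}$.

The main difficulty is absent for a single function, which cannot split into distant pieces without loss because $p>2$. A system can split by sending some of its members to infinity, each with its full norm, and convexity does not penalize this. To exclude it we need the strict inequality
$$\bH(\nu\cup\nu')^{p/2}>\bH(\nu)^{p/2}+\bH(\nu')^{p/2}.$$
We let two systems collide after boosting one of them by a large factor $\omega$. The overlap of their densities gains at least $c\,\omega^{-1}$. On average over such collisions, restoring orthogonality costs $O(\omega^{-\kappa})$ with $\kappa>1$, even if both systems are infinite. We also give a short geometric proof of the required concentration property, which replaces the bilinear restriction theory used in \cite{COSS}.

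Strict inequalities of this type go back to Lions \cite{Li84}. For orthonormal functions, existence results in the setting of Lieb--Thirring inequalities were obtained by Hong, Kwon and Yoon \cite{HKY}, Gontier, Lewin and Nazar \cite{GLN}, and Frank, Gontier and Lewin \cite{FGL}. The idea of weighing the attraction between two clusters against the cost of orthogonalizing them is taken from \cite{GLN}, where the clusters are translated far apart. The proof of part (i) combines the Schatten space interpolation of \cite{FS17} with real interpolation, as in \cite{BHLNS}. Further orthonormal Strichartz estimates can be found in \cite{BLN,GHT}. For existence of single-function extremizers on other quadrics, see \cite{BOS,Qu22} and their references.

\subsection{Outline}
Section \ref{sec:prelim} describes the symmetries and restates \eqref{eq:defH} as an eigenvalue problem. Section \ref{sec:eig} estimates the eigenvalues and proves Theorem \ref{thm:main}(i). Section \ref{sec:regions} locates the regions of space-time that produce the large eigenvalues. Strict superadditivity is proved in Section \ref{sec:binding}, and Section \ref{sec:CC} concludes by concentration-compactness.

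\subsection{Notation}
From now on $d$ and $p$ are as in Theorem \ref{thm:main}. Define $q,r,\beta$ by
$$q=\frac p2,\qquad\frac1q+\frac1r=1,\qquad\frac d\beta=\frac{d+1}r-1.$$
The assumption on $p$ says that $\frac{d+1}2<r<\frac{d+2}2$, and it implies
\begin{equation}\label{eq:exps}
d<\tfrac{2dr}{d+1}<\beta<2r.
\end{equation}
We write $Q(z)=z\cdot Jz=t^2-|x|^2$, where $J=\mathrm{diag}(-1,\dots,-1,1)$. The ball of radius $R$ about $0\in\R^{d+1}$ is $B_R$, and $B=B_1$. For an operator $A$, we denote by $\|A\|$ the operator norm and by $\|A\|_{\Sch^b}$ the Schatten norms. If $A\geq0$ is compact, its eigenvalues are $\lambda_1(A)\geq\lambda_2(A)\geq\dots$. For the standard facts about these objects, see \cite{Si05}. Implicit constants depend on $d$ and on the exponents, unless further dependence is indicated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetries}
Let $\mathcal L^+$ be the group of linear maps preserving $Q$ and $\Hy^d$. It is closed under transposition. Let $\mathcal G$ be the group of maps $gz=Lz+y$, with $L\in\mathcal L^+$ and $y\in\R^{d+1}$. The symmetries are the unitary operators
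\begin{equation}\label{eq:Sg}
S_gf(\zeta)=e^{iy\cdot L^{-T}\zeta}f(L^{-T}\zeta),\qquad\text{which satisfy}\quad T(S_gf)=(Tf)\circ g,\quad S_gS_{g'}=S_{g'g}.
\end{equation}
By Plancherel's theorem, for every $t$,
\begin{equation}\label{eq:mass}
\int_{\R^d}|Tf(x,t)|^2\dd x=(2\pi)^d\int_{\Hy^d}|f|^2\jp\xi^{-1}\dd\sigma.
\end{equation}
In particular $T$ is injective. We write $g_n\to\infty$ if $g_n$ eventually leaves every compact subset of $\mathcal G$.

\begin{lemma}\label{lem:div}
If $g_n\to\infty$, then $|B_R\cap g_nB_R|\to0$ for every $R$, and $S_{g_n}\to0$ in the weak operator topology.
\end{lemma}

\begin{proof}
Write $g_nz=L_nz+y_n$ and argue along subsequences. If $\|L_n\|\to\infty$, then the least singular value of $L_n$ tends to $0$, since $|\det L_n|=1$. Thus $g_nB_R$ lies in a slab of vanishing width. If $L_n$ is bounded, then $|y_n|\to\infty$ and the two sets are eventually disjoint. This proves the first claim. It follows that $(Tf)\circ g_n\rightharpoonup0$ in $L^p$. Hence every weak limit point of $S_{g_n}f$ lies in $\ker T=\{0\}$.
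\end{proof}

\subsection{Duality}
For $V\geq0$ on $\R^{d+1}$, let $A_V=T^*VT$, so that $\langle A_Vf,f\rangle=\int V|Tf|^2$. By \eqref{eq:Str} and \eqref{eq:Sg},
\begin{equation}\label{eq:AV}
\|A_V\|\lesssim\|V\|_{L^s}\quad\big(\tfrac{d+1}2\leq s\leq\tfrac{d+2}2\big),\qquad A_{V\circ g}=S_gA_VS_g^*.
\end{equation}

\begin{lemma}\label{lem:cpt}
Let $0\leq V\in L^r$. Then $A_V$ is compact, and it has infinite rank unless $V=0$. If $V_n\geq0$ are supported in $B_R$ and $V_n\rightharpoonup V$ in $L^r$, then $\|A_{V_n}-A_V\|\to0$.
\end{lemma}

\begin{proof}
The map $T:L^2(\Hy^d)\to L^p(B_R)$ is compact. Indeed, its restriction to frequencies $|\xi|\leq M$ is compact by the Arzel\`a--Ascoli theorem. The remainder has norm $O_R(M^{-1/2})$ into $L^2(B_R)$ by \eqref{eq:mass}, and bounded norm into $L^{2(d+1)/(d-1)}$, hence small norm into $L^p(B_R)$. So $\{|Tf|^2:\|f\|_{L^2}\leq1\}$ is precompact in $L^q(B_R)$, which gives the last claim. It also follows that $A_{V\one_{B_R}}$ is compact, and $A_V$ is the norm limit of these operators. Finally, if $f\neq0$ has compact support, then $Tf$ is real analytic and nonzero almost everywhere. Thus $\langle A_Vf,f\rangle>0$ whenever $V\neq0$.
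\end{proof}

Let $A\geq0$ be compact and let $\Pi$ be a trace class operator with $0\leq\Pi\leq I$. The bound $\tr((A-\lambda_N(A))\Pi)\leq\tr(A-\lambda_N(A))_+$ gives Ky Fan's inequality in the form
\begin{equation}\label{eq:KyFan}
\tr(A\Pi)\leq\sum_{j\leq N}\lambda_j(A)-\lambda_N(A)\,(N-\tr\Pi).
\end{equation}
Summing by parts, we get $\sum_j\nu_j\langle Af_j,f_j\rangle\leq\sum_j\nu_j\lambda_j(A)$ for every orthonormal system, with equality for the eigenvectors. By $L^q$--$L^r$ duality,
\begin{equation}\label{eq:dual}
\bH(\nu)=\sup\Big\{\sum_j\nu_j\lambda_j(A_V):\ V\geq0,\ \|V\|_{L^r}\leq1\Big\}.
\end{equation}

\section{Eigenvalue estimates}\label{sec:eig}

\subsection{A dyadic decomposition}
Let $U(s)$ be the Fourier multiplier on $\R^{d+1}$ with symbol $e^{isQ(\zeta)}$. It is unitary on $L^2$. For $\pm s>0$ it is convolution with $c_\pm|s|^{-(d+1)/2}e^{-iQ(z)/4s}$. Fix a smooth even function $\chi\geq0$, supported in $\{\frac12\leq|s|\leq2\}$, with $\sum_{m\in\Z}\chi(2^{-m}s)=1$ for $s\neq0$. Define self-adjoint operators
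$$K_m=2(2\pi)^d\int_\R\chi(2^{-m}s)e^{-is}U(s)\dd s,\qquad m\in\Z.$$
Clearly $\|K_m\|\lesssim2^m$. The convolution kernel of $K_m$ is
$$k_m(z)=2^{-m(d-1)/2}\int_\R\widetilde\chi(u)\,e^{-i2^m(u+v/u)}\dd u,\qquad v=2^{-2m-2}Q(z),$$
for a fixed smooth $\widetilde\chi$ with the same support as $\chi$.

If $m\leq0$, we absorb $e^{-i2^mu}$ into the amplitude and integrate by parts, which bounds the integral by $C(1+2^m|v|)^{-1}$. If $m>0$, the integral is $O(2^{-m/2})$ when $\frac18\leq|v|\leq8$, by van der Corput's second derivative test. For other $v$ it is $O(2^{-m}(1+|v|)^{-1})$, by integration by parts. Therefore
\begin{equation}\label{eq:kernel}
|k_m(z)|^2\lesssim\frac{c_m^2}{1+R_m^{-4}Q(z)^2},\qquad(c_m,R_m)=\begin{cases}(2^{-m(d-1)/2},\,2^{m/2}),&m\leq0,\\(2^{-md/2},\,2^m),&m>0.\end{cases}
\end{equation}

\begin{lemma}\label{lem:dyadic}
Let $V\geq0$ be bounded and vanish outside a set of finite measure, and put $W=V^{1/2}$. If $\frac{2dr}{d+1}<b\leq2r$, then
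\begin{equation}\label{eq:dyadic}
\|WK_mW\|_{\Sch^b}\lesssim\|V\|_{L^r}\begin{cases}2^{m(1-\frac{d+1}{2r})},&m\leq0,\\2^{md(\frac1b-\frac1\beta)},&m>0.\end{cases}
\end{equation}
The series $\sum_mWK_mW$ converges in norm to a nonnegative operator, and
\begin{equation}\label{eq:dominate}
\lambda_j(A_V)\leq\lambda_j\Big(\sum_mWK_mW\Big)\quad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=2/b$ and $a=\theta r$. Then $1\leq a<\frac{d+1}d$, so the dual exponent satisfies $a'>d+1$. Convolution with $e^{isQ}$ has norm $1$ from $L^1$ to $L^\infty$, and norm $C|s|^{-(d+1)/2}$ on $L^2$. Its norm from $L^a$ to $L^{a'}$ is thus $O(|s|^{-(d+1)/a'})$, which is integrable near $s=0$. Since $(1+u^2)^{-1}=\frac12\int e^{-|s|}e^{isu}\dd s$, estimate \eqref{eq:kernel} gives
$$\iint V(z)^{1/\theta}|k_m(z-w)|^2V(w)^{1/\theta}\dd z\dd w\lesssim c_m^2R_m^{2(d+1)/a'}\|V\|_{L^r}^{2/\theta}.$$
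The left-hand side is the squared Hilbert--Schmidt norm of $W^{\gamma/\theta}K_mW^{\gamma/\theta}$ when $\operatorname{Re}\gamma=1$. When $\operatorname{Re}\gamma=0$, this operator has norm $O(2^m)$. Complex interpolation in Schatten spaces yields
$$\|WK_mW\|_{\Sch^b}\lesssim2^{m(1-\theta)}c_m^\theta R_m^{(d+1)(\theta-1/r)}\|V\|_{L^r},$$
which is \eqref{eq:dyadic}. The choice $b=2r$ gives geometric decay in $|m|$, by \eqref{eq:exps}.

For a Schwartz function $F$, put $\widehat F(\zeta)=\int e^{-iz\cdot\zeta}F(z)\dd z$. Let $\varphi$ be the density of the image of $|\widehat F|^2\mathrm d\zeta$ under $Q$. It is continuous on $(0,\infty)$, and $\|T^*F\|_{L^2}^2\leq2\varphi(1)$. Moreover,
$$\int e^{isu}\varphi(u)\dd u=(2\pi)^{d+1}\langle U(s)F,F\rangle,\qquad|\langle U(s)F,F\rangle|\lesssim\min\big\{\|F\|_{L^2}^2,\,|s|^{-\frac{d+1}2}\|F\|_{L^1}^2\big\}.$$
Fourier inversion gives $\|T^*F\|_{L^2}^2\leq\sum_m\langle K_mF,F\rangle$. Both sides are continuous on $L^1\cap L^2$, so the inequality holds on that space. Hence $0\leq WTT^*W\leq\sum_mWK_mW$. Since $A_V$ and $WTT^*W$ have the same nonzero eigenvalues, \eqref{eq:dominate} follows.
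\end{proof}

\subsection{The size of the optimal constant}
For $V\geq0$, define the nonincreasing sequence
$$\mu_N(V)=\Big(\frac1N\sum_{j\leq N}\lambda_j(A_V)^2\Big)^{1/2}\geq\lambda_N(A_V).$$

\begin{proposition}\label{prop:eig}
For every $0\leq V\in L^r$ and all nonnegative numbers $a_j$,
\begin{equation}\label{eq:eig}
\sum_ja_j\,\mu_j(V)\lesssim\Big(\sum_jj^{1/d}a_j^q\Big)^{1/q}\|V\|_{L^r}.
\end{equation}
\end{proposition}

\begin{proof}
First let $V$ be as in Lemma \ref{lem:dyadic}. By \eqref{eq:exps} we can pick $b_-<\beta<b_+$ in the range of that lemma. Given $N\geq1$, split $\sum_mWK_mW=X_-+X_+$, where $X_-$ collects the terms with $2^{md}\leq N$. By \eqref{eq:dyadic}, $\|X_\pm\|_{\Sch^{b_\pm}}\lesssim N^{1/b_\pm-1/\beta}\|V\|_{L^r}$. Hence
$$\lambda_{2N-1}(A_V)\leq N^{-1/b_-}\|X_-\|_{\Sch^{b_-}}+N^{-1/b_+}\|X_+\|_{\Sch^{b_+}}\lesssim N^{-1/\beta}\|V\|_{L^r}.$$
By density this holds for all $0\leq V\in L^r$. Since $\beta>2$, we get $\mu_N(V)\lesssim N^{-1/\beta}\|V\|_{L^r}$.

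The map $V\mapsto(\mu_N(|V|))_N$ is sublinear. We have shown that it is of weak type $(r,\beta)$ for every $r$ in the open interval $(\frac{d+1}2,\frac{d+2}2)$, and $1/\beta$ is a nonconstant affine function of $1/r$. By the Marcinkiewicz theorem for Lorentz spaces \cite[Chapter V]{SW}, it maps $L^r=L^{r,r}$ to $\ell^{\beta,r}$. As $\frac r\beta-1=-\frac r{qd}$, this means that
$$\sum_j\big(j^{-\frac1{qd}}\mu_j(V)\big)^r\lesssim\|V\|_{L^r}^r.$$
Now \eqref{eq:eig} follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The upper bound follows from \eqref{eq:dual} and \eqref{eq:eig}. For the lower bound we may assume that $\nu$ is finite. Given $N$, split $[0,1]^d$ into $M^d$ equal cubes, where $M=\lfloor N^{1/d}\rfloor$. The normalized indicator functions of their lifts to $\Hy^d$ are orthonormal. Each satisfies $|Tf|\gtrsim M^{-d/2}$ on $B_{cN^{1/d}}$, for a small constant $c>0$. By \eqref{eq:KyFan},
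$$\sum_{j\leq N}\lambda_j(A_V)\gtrsim\int_{B_{cN^{1/d}}}V.$$
Multiplying by $\nu_N-\nu_{N+1}$ and summing gives $\sum_j\nu_j\lambda_j(A_V)\gtrsim\int V(z)\,\nu_{\lceil(|z|/c)^d\rceil}\dd z$. Taking the supremum over $V$,
$$\bH(\nu)^q\gtrsim\int_{\R^{d+1}}\nu_{\lceil(|z|/c)^d\rceil}^q\dd z\simeq\sum_jj^{1/d}\nu_j^q.\qedhere$$
\end{proof}

\section{Distinguished regions}\label{sec:regions}

The kernels in \eqref{eq:kernel} are small unless $Q$ is bounded. The next lemma turns this information into concentration on a Lorentz image of a ball.

\begin{lemma}\label{lem:geom}
For every $M\geq1$ there is $c>0$ with the following property. If $E\subset\R^{d+1}$ satisfies
$$|E|\leq M\quad\text{and}\quad\big|\{(z,w)\in E\times E:|Q(z-w)|\leq M\}\big|\geq1/M,$$
then $|E\cap gB|\geq c$ for some $g\in\mathcal G$.
\end{lemma}

\begin{proof}
Put $D=d+1$. Constants in this proof may depend on $M$.

\emph{Step 1: a large simplex.} Let $E_z=\{w\in E:|Q(z-w)|\leq M\}$. By Fubini's theorem and H\"older's inequality,
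\begin{equation}\label{eq:count}
\int_{E^{D+2}}|E_{z_0}\cap\dots\cap E_{z_{D+1}}|\dd z_0\cdots\mathrm dz_{D+1}=\int_E|E_w|^{D+2}\dd w\gtrsim1.
\end{equation}
Call a $(D+2)$-tuple \emph{$\eta$-flat} if any $D+1$ of its points span a simplex of volume at most $\eta$. For almost every tuple the largest of these simplices is nondegenerate. If its vertices are $z_0,\dots,z_D$, then Cramer's rule gives $z_{D+1}=z_0+\sum_it_i(z_i-z_0)$ with $|t_i|\leq1$. So in an $\eta$-flat tuple, one of the points lies in a set of measure $O(\eta)$ determined by the others. The $\eta$-flat tuples therefore contribute $O(\eta)$ to \eqref{eq:count}. Taking $\eta$ small, we find $z_0,\dots,z_D$ with
$$|\det(z_1-z_0,\dots,z_D-z_0)|\gtrsim1\quad\text{and}\quad|Y|\gtrsim1,\quad\text{where }Y=E_{z_0}\cap\dots\cap E_{z_D}.$$

\emph{Step 2: a parallelepiped.} Fix $w_0\in Y$. For $w\in Y$,
$$2(z_i-z_0)\cdot J(w-w_0)=Q(z_0-w)-Q(z_i-w)+Q(z_i-w_0)-Q(z_0-w_0)$$
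is at most $4M$ in absolute value. Thus $Y\subset w_0+X[-1,1]^D$ for an invertible matrix $X$ with $|\det X|\lesssim1$. The set $Y'=X^{-1}(Y-w_0)\subset[-1,1]^D$ then has measure $|Y'|\gtrsim1$.

\emph{Step 3: a Lorentz transformation.} The polynomial $u\mapsto Q(w_0+Xu-z_0)$ is bounded by $M$ on $Y'$, and its quadratic part has matrix $G=X^TJX$. On lines parallel to a suitable eigenvector of $G$, it is a quadratic with leading coefficient $\pm\|G\|$. Hence $|Y'|\lesssim\|G\|^{-1/2}$, and so $\|G\|\lesssim1$. By the spectral theorem and Sylvester's law of inertia, $G=Z^TJZ$ with $Z$ invertible and $\|Z\|=\|G\|^{1/2}$. The map $XZ^{-1}$ preserves $Q$, so one of $\pm XZ^{-1}$ is an element $L$ of $\mathcal L^+$. We conclude that $Y\subset w_0+LB_R$ with $R\lesssim1$. It remains to cover $B_R$ by boundedly many unit balls.
\end{proof}

\begin{proposition}\label{prop:cover}
For every $\varepsilon>0$ there is an integer $\ell$ with the following property. If $V\geq0$ and $\|V\|_{L^r}\leq1$, then there are $g_1,\dots,g_\ell\in\mathcal G$ such that $\|A_{V\one_{\Omega^c}}\|\leq\varepsilon$, where $\Omega=\bigcup_ig_iB$.
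\end{proposition}

\begin{proof}
It suffices to show that $\|V\|_{L^r}\leq1$ and $\|A_V\|>\varepsilon$ imply $\int_{gB}V^r\geq c(\varepsilon)>0$ for some $g$. We can then remove $gB$ and repeat, at most $1/c(\varepsilon)$ times.

Let $E=\{1/M\leq V\leq M\}$, so that $|E|\leq M^r$. As $M\to\infty$, the function $V\one_{\{V>M\}}$ tends to zero in $L^{(d+1)/2}$ and $V\one_{\{V<1/M\}}$ tends to zero in $L^{(d+2)/2}$, uniformly in $V$. By \eqref{eq:AV} we can fix $M=M(\varepsilon)$ with $\|A_{V\one_E}\|\geq\varepsilon/2$. Apply Lemma \ref{lem:dyadic} with $b=2r$ and $W=V^{1/2}\one_E$. There must be an $m$ with $|m|\lesssim_\varepsilon1$ and $\|WK_mW\|\gtrsim_\varepsilon1$. Bounding this norm by the Hilbert--Schmidt norm and using \eqref{eq:kernel}, we obtain
$$\iint_{E\times E}\frac{\mathrm dz\dd w}{1+Q(z-w)^2}\gtrsim_\varepsilon1.$$
Pairs with $|Q(z-w)|$ large contribute little, since $|E|\lesssim_\varepsilon1$. So Lemma \ref{lem:geom} applies, with a constant depending only on $\varepsilon$, and gives $|E\cap gB|\gtrsim_\varepsilon1$ for some $g$. As $V\geq1/M$ on $E$, we are done.
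\end{proof}

\section{Strict superadditivity}\label{sec:binding}

\subsection{Random boosts}
Let $\mathbf e=(0,1)\in\Hy^d$. The group $\mathcal L^+$ is unimodular and acts transitively on $\Hy^d$ with compact stabilizers. We can therefore normalize its Haar measure so that
\begin{equation}\label{eq:Haar}
\int_{\mathcal L^+}\phi(L\zeta)\dd L=\int_{\Hy^d}\phi\dd\sigma\qquad\text{for all }\zeta\in\Hy^d\text{ and }\phi\geq0.
\end{equation}
For $\omega\geq2$, the set $\mathcal L_\omega=\{L\in\mathcal L^+:\omega\leq\mathbf e\cdot L\mathbf e\leq2\omega\}$ has measure $\simeq\omega^{d-1}$. Given $R\geq2$, define a random element of $\mathcal G$ by
\begin{equation}\label{eq:random}
gz=L(z+y_1)+y_2,
\end{equation}
where $L\in\mathcal L_\omega$ and $y_1,y_2\in B_R$ are independent and uniformly distributed. Since $L^{-1}=JL^TJ$, the matrices $L$, $L^{-1}$, $L^T$ and $\Lambda:=L^{-T}$ all have the same law. By \eqref{eq:Sg},
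\begin{equation}\label{eq:Srandom}
S_gf(\zeta)=e^{iy_1\cdot\zeta}e^{iy_2\cdot\Lambda\zeta}f(\Lambda\zeta).
\end{equation}
The first estimate below is an elementary instance of Herz's majorization principle \cite{He70}.

\begin{lemma}\label{lem:random}
Let $0<a<\frac{d-1}2$, and let $X,Y\geq0$ be finite rank operators on $L^2(\Hy^d)$. Then
\begin{align}
\E\tr(XS_gYS_g^*)&\lesssim_a\omega^{-a}\|X\|_{\Sch^2}\|Y\|_{\Sch^2},\label{eq:HS}\\
\E\tr(XS_gYS_g^*)&\lesssim\omega^{-(d-1)}\|X\|_{\Sch^1}\|Y\|_{\Sch^1}.\label{eq:trace}
\end{align}
\end{lemma}

\begin{proof}
Let $w(\zeta)=(\mathbf e\cdot\zeta)^{-a}=\jp\xi^{-a}$. We have $\Lambda^T\mathbf e=(\eta,\jp\eta)$, where $\jp\eta\geq\omega$ and the direction of $\eta$ is uniformly distributed. If $\vartheta$ is the angle between $\eta$ and $\xi$, then
$$\mathbf e\cdot\Lambda\zeta=\jp\eta\jp\xi+\eta\cdot\xi\geq\omega\jp\xi(1-|\cos\vartheta|).$$
Because $2a<d-1$, the function $(1-|\cos\vartheta|)^{-a}$ is integrable on $\mathbb S^{d-1}$. Therefore
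\begin{equation}\label{eq:Schur}
\E\,w(\Lambda^{-1}\zeta)=\E\,w(\Lambda\zeta)\lesssim_a\omega^{-a}w(\zeta).
\end{equation}
Identify $X$ and $Y$ with their integral kernels, and set $u(\zeta)=\|X(\zeta,\cdot)\|_{L^2}$ and $v(\zeta)=\|Y(\zeta,\cdot)\|_{L^2}$. By \eqref{eq:Srandom} and two applications of the Cauchy--Schwarz inequality,
\begin{align*}
\E\tr(XS_gYS_g^*)&\leq\E\int u(\zeta)v(\Lambda\zeta)\dd\sigma(\zeta)\\
&\leq\Big(\E\int u(\zeta)^2\frac{w(\Lambda\zeta)}{w(\zeta)}\dd\sigma\Big)^{1/2}\Big(\E\int v(\zeta)^2\frac{w(\Lambda^{-1}\zeta)}{w(\zeta)}\dd\sigma\Big)^{1/2}.
\end{align*}
Together with \eqref{eq:Schur}, this proves \eqref{eq:HS}.

For \eqref{eq:trace}, it suffices to treat the projections onto unit vectors $f$ and $f'$, for which the trace equals $|\langle S_gf',f\rangle|^2$. By \eqref{eq:Srandom}, $\langle S_gf',f\rangle=T\phi(y_1)$, where $\phi$ does not depend on $y_1$ and $|\phi|=|f|\,|f'\circ\Lambda|$. Averaging in $y_1$ with \eqref{eq:mass}, and then in $L$ with \eqref{eq:Haar}, gives
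$$\E|\langle S_gf',f\rangle|^2\lesssim\E\int|f(\zeta)|^2|f'(\Lambda\zeta)|^2\dd\sigma(\zeta)\lesssim\omega^{-(d-1)}.\qedhere$$
\end{proof}

\subsection{Merging two systems}
Call a weight sequence \emph{admissible} if it satisfies the hypotheses of Theorem \ref{thm:main}(ii). Subsequences of an admissible sequence are admissible. We denote by $\nu\cup\nu'$ the nonincreasing list of all terms of $\nu$ and $\nu'$, with multiplicity.

\begin{proposition}\label{prop:binding}
Let $\nu,\nu'$ be weight sequences such that $\bar\nu=\nu\cup\nu'$ is admissible. Let $(f_j)$ and $(f_j')$ be any two orthonormal systems, and put $\rho=\sum_j\nu_j|Tf_j|^2$ and $\rho'=\sum_j\nu_j'|Tf_j'|^2$. Then
$$\bH(\bar\nu)^q>\|\rho\|_{L^q}^q+\|\rho'\|_{L^q}^q.$$
\end{proposition}

\begin{proof}
To a finite rank operator $X=\sum_i\langle\,\cdot\,,v_i\rangle u_i$ we associate the function $\rho[X]=\sum_iTu_i\,\overline{Tv_i}$. It is characterized by $\int V\rho[X]=\tr(A_VX)$. For $h>0$, let $P_h$ and $P_h'$ be the orthogonal projections onto the spans of $\{f_j:\nu_j>h\}$ and $\{f_j':\nu_j'>h\}$. The sum of their ranks is $N(h)=\#\{j:\bar\nu_j>h\}$. For $g\in\mathcal G$, put $P_h^g=S_gP_h'S_g^*$ and $\rho_g=\rho'\circ g$. Then
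$$\rho=\int_0^\infty\rho[P_h]\dd h,\qquad\rho_g=\int_0^\infty\rho[P_h^g]\dd h.$$

\emph{Step 1: a competitor.} We orthogonalize separately at each level $h$. Set
$$\Pi_h=P_h+(I-P_h)P_h^g(I-P_h),\qquad\widetilde\rho=\int_0^\infty\rho[\Pi_h]\dd h.$$
Then $0\leq\Pi_h\leq I$ and $\tr\Pi_h\leq N(h)$. By \eqref{eq:KyFan}, for $0\leq V\in L^r$,
$$\int V\widetilde\rho\leq\int_0^\infty\sum_{j\leq N(h)}\lambda_j(A_V)\dd h=\sum_j\bar\nu_j\lambda_j(A_V).$$
Hence $\|\widetilde\rho\|_{L^q}\leq\bH(\bar\nu)$, by \eqref{eq:dual}.

\emph{Step 2: gain and loss.} Expand $\Pi_h$ and discard the nonnegative term $P_hP_h^gP_h$. This gives
$$\widetilde\rho\geq\rho+\rho_g-2\Delta,\qquad\Delta=\int_0^\infty|\rho[P_hP_h^g]|\dd h.$$
We can expand $P_hP_h^g$ using an orthonormal basis of the range of either factor. The Cauchy--Schwarz inequality then yields
$$|\rho[P_hP_h^g]|^2\leq\rho[P_h^g]\,\rho[P_hP_h^gP_h],\qquad|\rho[P_hP_h^g]|^2\leq\rho[P_h]\,\rho[P_h^gP_hP_h^g].$$
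Consequently $\Delta^2\leq\min\{\rho_g\psi,\,\rho\psi'\}$, where
$$\psi=\int_0^\infty\rho[P_hP_h^gP_h]\dd h,\qquad\psi'=\int_0^\infty\rho[P_h^gP_hP_h^g]\dd h.$$
At a point where $\rho\geq\rho_g$, convexity gives
\begin{align*}
\widetilde\rho^{\,q}&\geq(\rho+\rho_g)^q-2q(\rho+\rho_g)^{q-1}\Delta\\
&\geq\rho^q+\rho_g^q+(q-1)\rho^{q-1}\rho_g-2^qq\,\rho^{q-1}(\rho_g\psi)^{1/2}\\
&\geq\rho^q+\rho_g^q+\tfrac{q-1}2\rho_g^q-C\rho^{q-1}\psi,
\end{align*}
with $C=C(q)$. Where $\rho_g>\rho$, the same holds with $\rho$ and $\rho_g$ exchanged and $\psi'$ in place of $\psi$. Integrating, we obtain for every $g\in\mathcal G$ that
\begin{equation}\label{eq:gainloss}
\bH(\bar\nu)^q-\|\rho\|_{L^q}^q-\|\rho'\|_{L^q}^q\geq\tfrac{q-1}2\,\Gamma(g)-C\,\mathcal E(g),
\end{equation}
where
$$\Gamma(g)=\int\min\{\rho,\rho_g\}^q,\qquad\mathcal E(g)=\int\big(\rho^{q-1}\psi+\rho_g^{q-1}\psi'\big).$$
In the rest of the proof, constants may depend on the two systems, but not on $\omega$.

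\emph{Step 3: the average gain.} Choose $c>0$ and $R\geq2$ such that $E=\{\rho>c\}\cap B_{R-1}$ and $E'=\{\rho'>c\}\cap B_{R-1}$ have positive measure. Take $g$ as in \eqref{eq:random}. Then
$$\Gamma(g)\geq c^q\int\one_E(z-y_1)\one_{E'}(Lz+y_2)\dd z.$$
If $z\in B\cap L^{-1}B$, the average of the integrand over $y_1,y_2$ is $|E||E'|/|B_R|^2$. The singular values of $L$ are $\|L\|,1,\dots,1,\|L\|^{-1}$, and $\|L\|\leq4\omega$. Thus $|B\cap L^{-1}B|\gtrsim\omega^{-1}$, and
\begin{equation}\label{eq:gain}
\E\,\Gamma(g)\gtrsim\omega^{-1}.
\end{equation}

\emph{Step 4: the average loss.} The functions $V=\rho^{q-1}$ and $V'=(\rho')^{q-1}$ belong to $L^r$. With $X_h=P_hA_VP_h$ and $X_h'=P_h'A_{V'}P_h'$, we have
$$\mathcal E(g)=\int_0^\infty\big(\tr(X_hS_gP_h'S_g^*)+\tr(P_hS_gX_h'S_g^*)\big)\dd h.$$
Fix $h$ with $N=N(h)\geq1$, and let $\bar\mu_j=\mu_j(V)+\mu_j(V')$. The operators $P_h,P_h'$ have $\Sch^2$ norm at most $N^{1/2}$. By the min-max principle, $X_h,X_h'$ have $\Sch^2$ norm at most $N^{1/2}\bar\mu_N$. All four have rank at most $N$, so their $\Sch^1$ norms are larger by a factor of at most $N^{1/2}$. For $0\leq\theta<1$, the geometric mean of \eqref{eq:HS} and \eqref{eq:trace} bounds the expectation of the integrand by a constant times
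$$\omega^{-\kappa}N^{1+\theta}\bar\mu_N\lesssim\omega^{-\kappa}\sum_{j\leq N}j^\theta\bar\mu_j,\qquad\kappa=(1-\theta)a+\theta(d-1).$$
Integrating in $h$ and using Proposition \ref{prop:eig},
\begin{equation}\label{eq:loss}
\E\,\mathcal E(g)\lesssim\omega^{-\kappa}\sum_jj^\theta\bar\nu_j\bar\mu_j\lesssim\omega^{-\kappa}\Big(\sum_jj^{1/d+\theta q}\,\bar\nu_j^{\,q}\Big)^{1/q}.
\end{equation}
If $d\geq4$, take $\theta=0$ and $1<a<\frac{d-1}2$. If $d=3$, take $\theta>0$ small, and then $a<1$ close to $1$. In both cases $\kappa>1$, and the last sum is finite by admissibility. By \eqref{eq:gain} and \eqref{eq:loss}, the right-hand side of \eqref{eq:gainloss} has positive expectation for large $\omega$.
\end{proof}

Taking suprema in Proposition \ref{prop:binding} gives $\bH(\nu)^q+\bH(\nu')^q\leq\bH(\nu\cup\nu')^q$, with strict inequality if both $\bH(\nu)$ and $\bH(\nu')$ are attained. By \eqref{eq:dual}, deleting weights does not increase $\bH$. So if an admissible sequence $\nu$ is partitioned into at most countably many subsequences $\nu^k$, then
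\begin{equation}\label{eq:super}
\sum_k\bH(\nu^k)^q\leq\bH(\nu)^q.
\end{equation}
The inequality is strict if two of the $\bH(\nu^k)$ are attained, as one sees by merging those two parts first.

\section{End of the proof: concentration-compactness}\label{sec:CC}

We first describe the limits of the eigenvalues along a bounded sequence in $L^r$.

\begin{proposition}\label{prop:profiles}
Let $V_n\geq0$ and $\|V_n\|_{L^r}\leq1$. After passing to a subsequence, there are at most countably many sequences $\{g_n^k\}_n\subset\mathcal G$ and functions $V^k\geq0$ such that $V_n\circ g_n^k\rightharpoonup V^k$ in $L^r$,
$$\sum_k\|V^k\|_{L^r}^r\leq1,\qquad\text{and}\qquad\lim_{n\to\infty}\lambda_j(A_{V_n})=\lambda_j\Big(\bigoplus_kA_{V^k}\Big)\quad\text{for every }j.$$
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:cover} to each $V_n$ with $\varepsilon=1,\frac12,\frac13,\dots$. This produces countably many sequences in $\mathcal G$. By a diagonal argument we may assume that, for any two of them, $g_n^{-1}g_n'$ either stays in a compact set or tends to infinity. The first alternative is an equivalence relation. Pick one sequence $\{g_n^k\}_n$ from each class, and pass to a further subsequence so that all the weak limits $V^k$ exist.

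If $\{g_n'\}$ is equivalent to $\{g_n^k\}$, then $g_n'B\subset g_n^kB_R$ for some $R$ independent of $n$. Hence, given $\varepsilon>0$, for all large $K$ and $R$ and all $n$,
\begin{equation}\label{eq:tight}
\|A_{V_n}-A_{V_n\one_{\Omega_n}}\|\leq\varepsilon,\qquad\Omega_n=\bigcup_{k\leq K}g_n^kB_R.
\end{equation}
Fix such $K$ and $R$. Partition $\Omega_n$ into the sets $\Omega_n^k=g_n^kB_R\setminus\bigcup_{l<k}g_n^lB_R$. By Lemma \ref{lem:div}, $|g_n^kB_R\setminus\Omega_n^k|\to0$, and so
$$(V_n\one_{\Omega_n^k})\circ g_n^k\rightharpoonup V^k\one_{B_R}\quad\text{in }L^r.$$
Lower semicontinuity gives $\sum_{k\leq K}\|V^k\one_{B_R}\|_{L^r}^r\leq1$. Letting $K,R\to\infty$ proves the bound on $\sum_k\|V^k\|_{L^r}^r$.

Put $C_k=A_{V^k\one_{B_R}}$. By Lemma \ref{lem:cpt} and \eqref{eq:AV}, we have in operator norm
$$A_{V_n\one_{\Omega_n}}=\sum_{k\leq K}S_{g_n^k}^*C_kS_{g_n^k}+o(1)=Z_n^*Z_n+o(1),\qquad Z_nf=\big(C_k^{1/2}S_{g_n^k}f\big)_{k\leq K}.$$
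The operator $Z_nZ_n^*$ has the same nonzero eigenvalues as $Z_n^*Z_n$, and its blocks are $C_k^{1/2}S_{g_n^k}S_{g_n^l}^*C_l^{1/2}$. For $k\neq l$ these tend to zero in norm, by Lemma \ref{lem:div} and the compactness of $C_k$ and $C_l$. Since $\lambda_j$ is $1$-Lipschitz in the operator norm, \eqref{eq:tight} yields
$$\limsup_{n\to\infty}\Big|\lambda_j(A_{V_n})-\lambda_j\Big(\bigoplus_{k\leq K}C_k\Big)\Big|\leq\varepsilon.$$
By \eqref{eq:AV}, the direct sum converges in norm to $\bigoplus_kA_{V^k}$ as $K,R\to\infty$. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\{(f_{j,n})_j\}_n$ be an extremizing sequence. Put
$$\rho_n=\sum_j\nu_j|Tf_{j,n}|^2,\qquad V_n=\big(\rho_n/\|\rho_n\|_{L^q}\big)^{q-1}.$$
Then $\|V_n\|_{L^r}=1$, and $\|\rho_n\|_{L^q}=\int V_n\rho_n\leq\sum_j\nu_j\lambda_j(A_{V_n})$. Apply Proposition \ref{prop:profiles}, and set $A=\bigoplus_kA_{V^k}$. By Proposition \ref{prop:eig} and part (i), the tails of the last series are small uniformly in $n$. Therefore
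$$\bH(\nu)\leq\sum_j\nu_j\lambda_j(A).$$

\emph{Step 1: there is only one profile.} The operator $A$ is nonzero, so all $\lambda_j(A)$ are positive by Lemma \ref{lem:cpt}. Choose corresponding orthonormal eigenvectors, each lying in a single summand, and assign the weight $\nu_j$ to the summand that contains the $j$-th one. This partitions $\nu$ into subsequences $\nu^k$. We discard the indices $k$ that receive no weight; for the others, $V^k\neq0$. Let $\rho^k$ be the density formed from the weights $\nu^k$ and their eigenvectors. By H\"older's inequality and \eqref{eq:super},
\begin{equation}\label{eq:chain}
\bH(\nu)\leq\sum_k\int V^k\rho^k\leq\sum_k\bH(\nu^k)\|V^k\|_{L^r}\leq\Big(\sum_k\bH(\nu^k)^q\Big)^{1/q}\leq\bH(\nu).
\end{equation}
Equality holds throughout. In particular $\|\rho^k\|_{L^q}=\bH(\nu^k)$, so every $\bH(\nu^k)$ is attained. If the partition had two or more parts, then \eqref{eq:super} would be strict, contradicting \eqref{eq:chain}. Hence $\nu^k=\nu$ for a single $k$, and \eqref{eq:chain} forces $\|V^k\|_{L^r}=1$.

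Write $V=V^k$ and replace $f_{j,n}$ by $S_{g_n^k}f_{j,n}$. Then $V_n\rightharpoonup V$ with convergence of norms, so $V_n\to V$ in $L^r$. It follows that $\int V\rho_n\to\bH(\nu)$.

\emph{Step 2: the functions converge.} Passing to a subsequence, we may assume that $f_{j,n}\rightharpoonup f_j$ for every $j$. Summation by parts and \eqref{eq:dual} give
$$\sum_N(\nu_N-\nu_{N+1})\sum_{j\leq N}\big(\lambda_j(A_V)-\langle A_Vf_{j,n},f_{j,n}\rangle\big)\leq\bH(\nu)-\int V\rho_n\longrightarrow0.$$
Each term of the outer sum is nonnegative, by \eqref{eq:KyFan}. Fix $N$ with $\nu_N>\nu_{N+1}$, and let $\Pi=\sum_{j\leq N}\langle\,\cdot\,,f_j\rangle f_j$. Bessel's inequality passes to weak limits, so $0\leq\Pi\leq I$. Since $A_V$ is compact, we get $\tr(A_V\Pi)=\sum_{j\leq N}\lambda_j(A_V)$. As $\lambda_N(A_V)>0$, inequality \eqref{eq:KyFan} implies $\tr\Pi\geq N$. Thus $\|f_j\|_{L^2}=1$ for $j\leq N$, and $f_{j,n}\to f_j$ strongly for these $j$.

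Because $\nu_j\to0$, every index $j$ with $\nu_j>0$ is at most some such $N$. So all the functions converge strongly, and $(f_j)$ is orthonormal. Summing by parts once more,
$$\int V\sum_j\nu_j|Tf_j|^2=\sum_j\nu_j\lambda_j(A_V)\geq\lim_{n\to\infty}\int V\rho_n=\bH(\nu).$$
Therefore $(f_j)$ is an extremizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The best constant in \eqref{eq:FS} is the supremum of $\bH(\nu)$ over the nonnegative nonincreasing sequences with $\|\nu\|_{\ell^\alpha}\leq1$, where $\bH(0)=0$. These sequences form a compact set for pointwise convergence, and they satisfy $\nu_j\leq j^{-1/\alpha}$. Since $q/\alpha>1+1/d$, the nonzero ones are all admissible. By \eqref{eq:dual} and \eqref{eq:eig},
$$|\bH(\nu)-\bH(\nu')|\lesssim\Big(\sum_jj^{1/d}|\nu_j-\nu_j'|^q\Big)^{1/q},$$
so $\bH$ is continuous on this set by dominated convergence. It attains its maximum at some nonzero $\nu$, and Theorem \ref{thm:main}(ii) provides an extremizer for that $\nu$.
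\end{proof}

\end{document}
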